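\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Perimeter and the Eigenvalues of\\ Gabor Concentration Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\sc Proof:} }

\begin{document}
\maketitle

\begin{abstract}
Restricting the Gabor transform to a region of phase space defines a
concentration operator. When the region is dilated, the number of eigenvalues
above a fixed level grows like its volume. We obtain the second term of this law
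for every square integrable window and every set of finite measure and
perimeter, and show that the plunge region has the order of a surface area only
if the perimeter is finite. For the Gaussian window and an arbitrary bounded
Lipschitz domain in the plane, we determine the exact order of the remainder
after two terms: it is given by the mean square oscillation of the normal.
This characterizes the Lipschitz domains on which the eigenvalues follow the
error function profile at the rate conjectured by Halvdansson. They include
all smooth domains, all polygons and all convex domains.
\end{abstract}

\section{Introduction}

For a point $z=(x,y)$ of the phase space $\R^{2d}$ and a signal
$f\in L^2(\R^d)$, write
\[
f_z(t)=\rho(z)f(t)=e^{2\pi i y\cdot(t-x)}f(t-x).
\]
The Gabor transform with window $\phi$ is $\cS_\phi f(z)=\la f,\phi_z\ra$.
These conventions differ from those of \cite{RT} by a phase and a reflection.
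We fix $\phi$ with $\|\phi\|=1$, put $\cS=\cS_\phi$ and $\cP=\cS\cS^*$, and let
$\Pi_z$ be the orthogonal projection onto the span of $\phi_z$. The
concentration operator of a measurable set $\Omega\subset\R^{2d}$ is
\[
\cC_\Omega=\cS^*\chi_\Omega\cS=\int_\Omega\Pi_z\,dz .
\]
Throughout, $w(t)=t(1-t)$ and $\la t\ra=1+|t|$. We begin with some standard
facts.

\begin{proposition}\label{basic}
\begin{enumerate}
\item $\|\cS_\psi f\|=\|\psi\|\,\|f\|$ for all $\psi,f\in L^2$. Hence $\cP$ is a
projection, $0\le\cC_\Omega\le1$, and replacing $\phi$ by another unit window
$\psi$ changes $\cC_\Omega$ by at most $2\|\phi-\psi\|$ in norm.
\item $\rho(z)\Pi_v\rho(z)^*=\Pi_{z+v}$.
\item If $A$ is of trace class, then $\int\la A\phi_z,\phi_z\ra\,dz=\tr A$.
If also $\phi$ is bounded, then
$\int\la A\phi_{(0,y)},\phi_{(0,y)}\ra\,dy=\tr(|\phi|^2A)$.
\item If $|\Omega|<\infty$, then $\tr\cC_\Omega=|\Omega|$ and
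\begin{equation}\label{defect}
\tr w(\cC_\Omega)=\frac12\int|\cS\phi(v)|^2\,
\|\chi_\Omega(\cdot+v)-\chi_\Omega\|_{L^1}\,dv .
\end{equation}
\end{enumerate}
\end{proposition}
\pf Item 1 is Moyal's identity \cite{Folland}. Item 2 holds because
$\rho(z)\rho(v)$ is a unimodular multiple of $\rho(z+v)$. The singular value
decomposition reduces item 3 to operators of rank one, for which it follows from
the identities of Moyal and Plancherel. For item 4 use $\tr\Pi_z=1$ and
$\tr\Pi_z\Pi_{z+v}=|\cS\phi(v)|^2$. $\Box$

\medskip
When $|\Omega|<\infty$, let $\lambda_1(\Omega)\ge\lambda_2(\Omega)\ge\cdots$ be
the eigenvalues of $\cC_\Omega$. For $0<\lambda<\mu<1$ put
\[
n(\lambda,\Omega)={\rm card}\{k:\lambda_k\ge\lambda\},\qquad
n(\lambda,\mu,\Omega)={\rm card}\{k:\lambda\le\lambda_k\le\mu\}.
\]
The second number measures the plunge region. We study both for the dilates
$\Omega_r=r\Omega$ as $r\to\infty$.

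For $d=1$, Ramanathan and Topiwala \cite{RT} identified $r^2|\Omega|$ as the
leading term of $n(\lambda,\Omega_r)$. They also bounded the plunge region by
$Cr$ for $C^1$ domains, under a decay condition on the window. Oldfield
\cite{Oldfield} found the second term, with remainder $o(r^{2d-1})$, for Schwartz
windows and $C^2$ domains. Theorem~\ref{twoterm} below extends his formula to all
windows and all sets of finite perimeter, and theorem~\ref{converse} shows that
finite perimeter is necessary.

Our main result, theorem~\ref{main}, concerns the remainder when $d=1$, the
window is Gaussian and $\Omega$ is a Lipschitz domain with outer normal $\nu$.
In a weighted supremum norm over $\lambda$, the remainder is bounded above and
below by multiples of $1+D_r$, where
\begin{equation}\label{Dr}
D_r=\iint_{z,z'\in\partial\Omega_r,\ |z-z'|\le1}
|\nu(z)-\nu(z')|^2\,d\cH(z)\,d\cH(z').
\end{equation}
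Here and below $\cH$ is Hausdorff measure of codimension one. In particular,
$o(r)$ improves to $O(1)$ for smooth, polygonal and convex domains. Earlier work
is discussed further at the end of the paper.

\section{Concentration on a Half-Space}

The boundary terms will be expressed through the half-spaces
$H_\nu=\{z:z\cdot\nu<0\}$, whose concentration operators can be diagonalized.
The same profile appears in \cite{Oldfield}.

For a unit vector $\nu=(\nu',\nu'')$ let
$Z_\nu=\nu'\cdot t+(2\pi i)^{-1}\nu''\cdot\nabla_t$. Choose an orthogonal
symplectic matrix $O$ taking $\nu$ to the first coordinate vector. Its
metaplectic operator $U$ is unitary, conjugates $\rho(z)$ into a unimodular
multiple of $\rho(Oz)$, and conjugates $Z_\nu$ into multiplication by $t_1$
\cite[Chapter 4]{Folland}. For $d=1$ it is a fractional Fourier transform. Let
$m_\nu$ be the spectral measure of $Z_\nu$ for the vector $\phi$, and set
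\[
F_\nu(s)=m_\nu((s,\infty))=\int_{t_1>s}|U\phi(t)|^2\,dt .
\]
This function is continuous in $(\nu,s)$. It is nonincreasing in $s$, and tends
to $1$ and $0$ at the two ends, uniformly in $\nu$ by compactness.

By Plancherel's theorem in $y$, the concentration operator of $\{x_1<0\}$ with
window $U\phi$ is multiplication by $F_\nu(t_1)$. Conjugating back, we obtain
the following.

\begin{proposition}\label{half}
$\cC_{H_\nu}=F_\nu(Z_\nu)$. For every polynomial $f$,
\[
\la f(\cC_{H_\nu})\phi_z,\phi_z\ra=\int f(F_\nu(s+z\cdot\nu))\,dm_\nu(s).
\]
\end{proposition}

For $0<\lambda<1$ the solutions of $F_\nu(s)=\lambda$ form an interval
$[q_\nu^-(\lambda),q_\nu^+(\lambda)]$. Its endpoints are bounded Borel functions
of $\nu$ and nonincreasing functions of $\lambda$. The function $q_\nu^+$ is left
continuous, and $q_\nu^-$ is its right continuous version.

\section{The Second Term and the Plunge Region}

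Recall that the perimeter $\Per(\Omega)$ is the total variation of
$\nabla\chi_\Omega$. We use De Giorgi's theorem \cite[Theorem 3.59]{AFP} in the
following form. If $\Per(\Omega)<\infty$, then $\nabla\chi_\Omega$ is
$-\nu\,d\cH$ restricted to the reduced boundary $\partial^*\Omega$, with
$|\nu|=1$. Moreover, for every $z\in\partial^*\Omega$,
\begin{equation}\label{blowup}
\chi_\Omega(z+\cdot/r)\to\chi_{H_{\nu(z)}}\quad\mbox{in }L^1_{\rm loc}
\quad\mbox{as }r\to\infty .
\end{equation}

\begin{theorem}\label{twoterm}
Let $\phi$ be any unit vector of $L^2(\R^d)$, and let $\Omega$ have finite
measure and finite perimeter. Put
$b^\pm(\lambda)=\int_{\partial^*\Omega}q^\pm_\nu(\lambda)\,d\cH$. For every
$\lambda\in(0,1)$, the lower and upper limits of
\[
\frac{n(\lambda,\Omega_r)-r^{2d}|\Omega|}{r^{2d-1}}
\]
as $r\to\infty$ lie in $[b^-(\lambda),b^+(\lambda)]$. In particular,
\begin{equation}\label{law}
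n(\lambda,\Omega_r)=r^{2d}|\Omega|+r^{2d-1}b^+(\lambda)+o(r^{2d-1})
\end{equation}
whenever $b^-(\lambda)=b^+(\lambda)$, and this excludes at most countably many
$\lambda$.
\end{theorem}

We first compute moments for a Schwartz window, by the method that Kac \cite{Kac}
used for convolution operators. The geometric limit in the proof is essentially
the one of Kiderlen and Rataj \cite{KR}. For a general window the normalized
moments may diverge, so we change the window only after passing to the counting
function.

\begin{lemma}\label{moments}
Let $\phi$ be Schwartz, $\Omega$ as in theorem~\ref{twoterm}, and
$T=\cC_{\Omega_r}$. For $l\ge1$,
\[
r^{1-2d}\tr(T-T^{l+1})\to
\int_{\partial^*\Omega}\int_\R\big(F_\nu(s)-F_\nu(s)^{l+1}\big)\,ds\,d\cH .
\]
\end{lemma}
\pf For $v=(v_1,\dots,v_l)$ put $v_0=0$ and
$J(v)=\tr(\Pi_0\Pi_{v_1}\cdots\Pi_{v_l})$. Then
$|J(v)|\le\prod_{j=1}^l|\cS\phi(v_j-v_{j-1})|$, which decays rapidly. For any
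measurable set $\Sigma$,
\begin{equation}\label{chain}
\la\cC_\Sigma^l\phi_z,\phi_z\ra=\int J(v)\prod_{j=1}^l\chi_\Sigma(z+v_j)\,dv .
\end{equation}
In particular $\int J=1$. Take $\chi=\chi_\Omega$ to be Borel. We have
$\tr(T-T^{l+1})=\int_{\Omega_r}(1-\la T^l\phi_z,\phi_z\ra)\,dz$, and by
telescoping this equals
\[
r^{2d}\sum_{j=1}^l\iint J(v)\,\big(\chi(z)-\chi(z+v_j/r)\big)
\prod_{0\le i<j}\chi(z+v_i/r)\,dz\,dv .
\]
For a vector $e$ and a test function $g$, the Gauss--Green formula gives
\begin{equation}\label{green}
\int g(z)\big(\chi(z)-\chi(z+e)\big)\,dz
=\int_0^1\!\int_{\partial^*\Omega}g(z-te)\,e\cdot\nu\,d\cH(z)\,dt .
\end{equation}
This is an equality of finite measures, so it holds for all bounded Borel $g$.
Therefore $r^{1-2d}\tr(T-T^{l+1})$ equals
\[
\sum_{j=1}^l\int_{\partial^*\Omega}\int_0^1\!\int J(v)\,v_j\cdot\nu
\prod_{0\le i<j}\chi\Big(z+\frac{v_i-tv_j}{r}\Big)\,dv\,dt\,d\cH(z).
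\]
For $t>0$ each linear map $v\mapsto v_i-tv_j$ is onto. By (\ref{blowup}) and
dominated convergence, the product may be replaced in the limit by the indicator
of $ta_j>\max_{i<j}a_i$, where $a_i=v_i\cdot\nu$. Multiplying by $a_j$ and
integrating in $t$ gives $(a_j-\max_{i<j}a_i)_+$. These terms add up to
$\max_{0\le j\le l}a_j$. So the limit is the boundary integral of
\begin{align*}
\int J(v)\max_{0\le j\le l}a_j\,dv
&=\int_{-\infty}^0\big(1-\la\cC_{H_\nu}^l\phi_{t\nu},\phi_{t\nu}\ra\big)\,dt\\
&=\int_{-\infty}^0\int\big(1-F_\nu(s+t)^l\big)\,dm_\nu(s)\,dt
=\int(1-F_\nu^l)F_\nu\,ds .
\end{align*}
Here we used (\ref{chain}) and then proposition~\ref{half}. $\Box$

\medskip
\noindent{\sc Proof of Theorem~\ref{twoterm}:} Suppose first that $\phi$ is
Schwartz. By lemma~\ref{moments} and Weierstrass' theorem, the positive measures
$r^{1-2d}\sum_kw(\lambda_k)\delta_{\lambda_k}$ converge weakly on $[0,1]$ to the
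finite measure $\iint w(F_\nu(s))\delta_{F_\nu(s)}\,ds\,d\cH$. The function
$(\chi_{[\lambda,1]}(t)-t)/w(t)$ extends to a bounded upper semicontinuous
function on $[0,1]$. Since $\sum\lambda_k=r^{2d}|\Omega|$, the upper limit in the
theorem is at most
\[
\int_{\partial^*\Omega}\int\big(\chi_{[\lambda,1]}(F_\nu)-F_\nu\big)\,ds\,d\cH
=\int_{\partial^*\Omega}\big(q^+_\nu(\lambda)-\la Z_\nu\phi,\phi\ra\big)\,d\cH .
\]
This is $b^+(\lambda)$, because $Z_\nu$ is linear in $\nu$ and
$\int\nu\,d\cH=0$. Using $\chi_{(\lambda,1]}$ and lower semicontinuity instead,
we find that the lower limit is at least $b^-(\lambda)$.

For general $\phi$, choose a unit Schwartz window $\psi$ with
$2\|\phi-\psi\|\le\epsilon$. Changing the window moves each
$\lambda_k(\Omega_r)$ by at most $\epsilon$, by proposition~\ref{basic} and the
minimax principle. It also moves each $F_\nu(s)$ by at most $\epsilon$. The result
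for $\psi$ at the levels $\lambda\pm\epsilon$ therefore places the two limits for
$\phi$ in $[b^-(\lambda+2\epsilon),b^+(\lambda-2\epsilon)]$. Let $\epsilon\to0$
and use the one-sided continuity of $q^\pm_\nu$. Finally, $b^-$ is the right
continuous version of the monotone function $b^+$, so the two agree off a
countable set. $\Box$

\medskip
The converse holds on every spectral interval, however short. Its proof
translates the region and follows the resulting motion of the eigenfunctions.
It is modelled on the edge current argument of the quantum Hall effect; see
\cite{FGW}.

\begin{theorem}\label{converse}
Let $\phi$ be any unit vector of $L^2(\R^d)$ and $0<\lambda<\mu<1$. There is
$c=c(\phi,\lambda,\mu)>0$ such that every set $\Omega$ of finite measure satisfies
\[
\liminf_{r\to\infty}r^{1-2d}\,n(\lambda,\mu,\Omega_r)\ge c\Per(\Omega),
\]
where the right side may be infinite. Consequently
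$n(\lambda,\mu,\Omega_r)=O(r^{2d-1})$ if and only if $\Omega$ has finite
perimeter.
\end{theorem}
\pf After shrinking $[\lambda,\mu]$ and changing the window as above, we may
assume that $\phi$ is Schwartz. Choose a real $g\in C_c^\infty(\R)$ equal to $0$
on $[0,\lambda]$ and to $1$ on $[\mu,1]$. Let $e$ be a coordinate vector, and let
$a\in C_c^\infty(\R^{2d})$ be real with $|a|\le1$. Put
\[
a_r=a(\cdot/r),\quad A=\cS^*a_r\cS,\quad T=\cC_{\Omega_r},\quad
T_s=\rho(se)T\rho(se)^* .
\]
We compute $I=\frac{d}{ds}\tr(g(T_s)A)|_{s=0}$ in two ways.

Let $u(z)=\la g(T)\phi_z,\phi_z\ra$. Then
$\tr(g(T_s)A)=\int a_r(z+se)u(z)\,dz$. The $L^1$ distance from
$\la T\phi_z,\phi_z\ra$ to $\chi_{\Omega_r}$ is $2\tr w(T)$, and
$|g(t)-t|\le Cw(t)$ on $[0,1]$. Hence
$\|u-\chi_{\Omega_r}\|_{L^1}\le C\tr w(T)$, which is $o(r^{2d})$ by
(\ref{defect}) and dominated convergence. Thus
\begin{equation}\label{firstway}
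I=r^{2d-1}\int_\Omega\partial_ea+o(r^{2d-1}).
\end{equation}

On the other hand, $T_s$ is the concentration operator of $\Omega_r$ with window
$\phi_{se}$. So its derivative $\dot T=\int_{\Omega_r}\partial_e\Pi_z\,dz$ at
$s=0$ satisfies $\|\dot T\|\le C_\phi$. Take an orthonormal eigenbasis of $T$,
with eigenvalues $t_j$. Fourier inversion and Duhamel's formula give
\[
I=\sum_{j,k}\frac{g(t_j)-g(t_k)}{t_j-t_k}\,\dot T_{jk}A_{kj},
\]
where the quotient means $g'(t_j)$ if $t_j=t_k$. The quotient differs from
$g'(t_j)$ by at most $\|g''\|_\infty|t_j-t_k|$. Therefore, in Hilbert--Schmidt
norms,
\[
|I-\tr(g'(T)\dot TA)|\le\|g''\|_\infty\|\dot T\|_{HS}\,\|[T,A]\|_{HS}.
\]
The Schwartz function $k=-\partial_e^2|\cS\phi|^2$ has integral zero, so
\[
r^{-2d}\|\dot T\|_{HS}^2=\int k(v)\,|\Omega\cap(\Omega+v/r)|\,dv\to0 .
\]
Also $[T,A]=\cS^*(\chi_{\Omega_r}[\cP,a_r]+[\cP,a_r]\chi_{\Omega_r})\cS$, and
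\[
\|[\cP,a_r]\|_{HS}^2=\int|\cS\phi(v)|^2\,\|a_r(\cdot+v)-a_r\|_{L^2}^2\,dv
=O(r^{2d-2}).
\]
It follows that
$|I|\le C_\phi\|g'\|_\infty\,n(\lambda,\mu,\Omega_r)+o(r^{2d-1})$. Compare this
with (\ref{firstway}), take the supremum over $a$, and sum over $e$. This proves
the inequality. The last assertion follows from it and theorem~\ref{twoterm}.
$\Box$

\section{Concentration Below a Lipschitz Graph}

From now on $d=1$ and $\phi(t)=2^{1/4}e^{-\pi t^2}$. Then
$|\cS\phi(z)|=e^{-\pi|z|^2/2}$. Fractional Fourier transforms fix $\phi$ up to a
phase, so we may rotate as well as translate coordinates in the plane. Every
$F_\nu$ equals
\[
F(s)=\tfrac12\,{\rm erfc}(\sqrt{2\pi}\,s).
\]
Let $q=F^{-1}$. Since $w(F(s))$ is comparable to $e^{-2\pi s^2}/\la s\ra$,
\begin{equation}\label{qbounds}
c\,w^{-3/4}\le|q'|\le Cw^{-1},\qquad |q|\le Cw^{-1/12}.
\end{equation}

Call a polynomial $f$ {\em admissible} if $f(0)=f(1)=0$ and
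$\int_0^1|f'|w^{-1/2}\le1$. Integrating $f'$ from the nearer endpoint, we get
\begin{equation}\label{hardy}
|f|\le(2w)^{1/2}\ \mbox{ on }[0,1],\qquad\int_0^1|f|\,w^{-3/2}\le C .
\end{equation}
Fix such an $f$, and put $u_\Sigma(z)=\la f(\cC_\Sigma)\phi_z,\phi_z\ra$ and
$\gamma=\int_\R f(F(s))\,ds$. The operator $w(\cC_\Sigma)$ is dominated by both
$\cC_\Sigma$ and $\cC_{\R^2\setminus\Sigma}$. With Jensen's inequality this gives
\begin{equation}\label{decay}
\la w(\cC_\Sigma)\phi_z,\phi_z\ra\le e^{-\pi\,{\rm dist}(z,\partial\Sigma)^2},
\qquad |u_\Sigma(z)|\le2e^{-\pi\,{\rm dist}(z,\partial\Sigma)^2/2}.
\end{equation}
For Lipschitz functions $h,\delta$ on $\R$ define
\[
\Sigma_h=\{y<h(x)\},\qquad\Lambda(h)=\int u_{\Sigma_h}(0,y)\,dy,\qquad
[\delta]=\sup_x\la x\ra^{-3}|\delta(x)| .
\]
The aim of this section is a Taylor expansion of $\Lambda$ about a straight line.
Its constants must not depend on the degree of $f$.

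\begin{proposition}\label{taylor}
Let $L\ge1$ and let $f$ be admissible. There are continuous functions $k_p$,
$|p|\le L$, with
\[
|k_p(x)|\le C\la x\ra^{-6},\qquad|k_p(x)-k_{p'}(x)|\le C|p-p'|\la x\ra^{-6},
\]
such that, if $h$ is $L$-Lipschitz, $h(0)=0$ and $\delta(x)=h(x)-px$, then
\[
\Big|\Lambda(h)-\gamma\sqrt{1+p^2}-\int k_p\,\delta\,dx\Big|\le C[\delta]^2 .
\]
The constant $C$ depends only on $L$.
\end{proposition}

The idea is that the resolvent decays in one direction along the boundary,
uniformly up to the spectrum. A trace involves a closed loop of resolvents, and
some step of the loop has to go in that direction. We obtain the decay by
combining two classical tools, positive commutators \cite{Mourre} and analytic
deformation \cite{AC}. Positive commutators were applied to magnetic edge states
in \cite{FGW}.

In the next three lemmas $h$ is $L$-Lipschitz, $\chi=\chi_{\Sigma_h}$ and
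$T=\cC_{\Sigma_h}$. Constants depend on $h$ only through $L$. Let $X$ be
multiplication by $t$, and let $\cS_j$ be the Gabor transform with window
$X^j\phi$. Then $\partial_y^j\cS g=(-2\pi i)^j\cS_jg$. Integrating
$\partial_y|\cS g|^2$ over $\Sigma_h$ shows that the bounded operator
$B=2\pi i(\cS_1^*\chi\cS_0-\cS_0^*\chi\cS_1)$ satisfies
\[
\la Bg,g\ra=\int|\cS g(x,h(x))|^2\,dx .
\]

\begin{lemma}\label{positive}
$w(T)\le CB$.
\end{lemma}
\pf We have $\la w(T)g,g\ra=\|(1-\cP)\chi\cS g\|^2$. Identify $z$ with $x-iy$. Up
to a fixed unimodular factor, $\cS g(z)=\Phi(z)e^{-\pi|z|^2/2}$ with $\Phi$
entire, and $\cP$ corresponds to the Bargmann projection, whose kernel is
$e^{\pi(z-v)\bar v}$ \cite[Section 1.6]{Folland}. Apply the Cauchy--Pompeiu
formula to $v\mapsto\Phi(v)e^{\pi(z-v)\bar v}$, which has Gaussian decay. For $z$
off the graph it gives
\[
\chi(z)\Phi(z)-\int_{\Sigma_h}\Phi(v)e^{\pi(z-v)\bar v}\,d{\rm area}(v)
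=\frac1{2\pi i}\int_{\partial\Sigma_h}\frac{\Phi(v)e^{\pi(z-v)\bar v}}{v-z}\,dv .
\]
Hence
\[
|(1-\cP)\chi\cS g(z)|\le\frac1{2\pi}\int_{\partial\Sigma_h}|\cS g(v)|\,
\frac{e^{-\pi|z-v|^2/2}}{|z-v|}\,d\cH(v).
\]
The integral of $|z-v|^{-1/2}e^{-\pi|z-v|^2/2}$ over the graph is bounded in $z$.
By the Cauchy--Schwarz inequality, the square of the right side is at most
\[
C\int_{\partial\Sigma_h}|\cS g(v)|^2\,|z-v|^{-3/2}e^{-\pi|z-v|^2/2}\,d\cH(v).
\]
Integration in $z$ finishes the proof. $\Box$

\medskip
The next lemma keeps the constants under control near the end of the spectrum.

\begin{lemma}\label{relative}
Let $0<\kappa\le1$ and $Q=(T+\kappa)^{-1/2}$. For $j\ge0$, $\epsilon>0$ and
$z\in\partial\Sigma_h$,
\[
\|\chi\cS_jQ\|+\|Q\rho(z)X^j\phi\|\le C_{j,\epsilon}\,\kappa^{-\epsilon}.
\]
\end{lemma}
\pf Let $g$ be the image under $Q$ of a unit vector. Then $\|\chi\cS g\|\le1$ and
$\|g\|\le\kappa^{-1/2}$. We must bound $\|\chi\cS_jg\|$ and $|\cS_jg(z)|$. Let
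$0<\ell\le1$ and $N>j$.

In $L^2$ of a half-line one has the interpolation inequality
$\|u^{(j)}\|\le C_N(\ell^{-j}\|u\|+\ell^{N-j}\|u^{(N)}\|)$. Apply it to $\cS g$ on
each vertical half-line of $\Sigma_h$, square, and integrate in $x$. The result is
\[
\|\chi\cS_jg\|\le C_N(\ell^{-j}+\ell^{N-j}\kappa^{-1/2}).
\]

Next let $\mathcal T$ be the triangle $-1<y<-L|x|$, so that
$z+\ell\mathcal T\subset\Sigma_h$. The function $u=\cS\rho(z)^*g$ has norm at
most $1$ in $L^2(\ell\mathcal T)$. On $\ell\mathcal T$ it differs from its Taylor
polynomial of degree $N-1$ at $0$ by at most $C_N\ell^N\|g\|$. All norms on the
polynomials of that degree are equivalent, so rescaling to $\mathcal T$ gives
\[
(2\pi)^j|\cS_jg(z)|=|\partial_y^ju(0)|
\le C_N(\ell^{-j-1}+\ell^{N-j}\kappa^{-1/2}).
\]
Take $\ell=\kappa^{\epsilon/(j+1)}$ and $N$ large. $\Box$

\medskip
Write $e_x^j=\rho(x,h(x))X^j\phi$ and $e_x=e^0_x$. Define the one-sided weight
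\[
\omega(t)=\la t\ra\quad(t\ge0),\qquad\omega(t)=\la t\ra^{-12}\quad(t<0).
\]

\begin{lemma}\label{resolvent}
Let $\im\zeta>0$, $\re\zeta\le\frac12$, $\kappa=|\zeta|\le1$ and
$R=(T-\zeta)^{-1}$. For $j,k\in\{0,1\}$, with $\phi$ acting by multiplication,
\begin{gather*}
|\la Re_x^j,e_{x'}^k\ra|\le C\kappa^{-1/6}\omega(x-x'),\\
\|\phi Re^j_x\|\le C\kappa^{-2/3}\omega(x),\qquad
\|\phi R^*e^j_x\|\le C\kappa^{-2/3}\omega(-x).
\end{gather*}
\end{lemma}
\pf Since $\|\cS_j\|\le C\sqrt{j!}$, the series
\[
T(\theta)=\sum_{j,k\ge0}\frac{\theta^j(-\theta)^k}{j!\,k!}\,\cS_j^*\chi\cS_k
=T-\frac{i\theta}{2\pi}B+\cdots
\]
is entire in $\theta$. For imaginary $\theta$ it equals
$e^{\theta X}Te^{-\theta X}$, because
$e^{\theta X}\rho(z)=e^{\theta x}\rho(z)e^{\theta X}$.

Let $\epsilon=1/90$ and $\theta_0=c_0\kappa^\epsilon$, with $c_0\le1$ to be
chosen. Consider real $\theta$ with $0<\theta\le\theta_0$. With $Q$ as in
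lemma~\ref{relative}, write
\[
Q(T(\theta)-\zeta)Q=Y-iW+\mathcal E,
\]
where
\[
Y=(T-\re\zeta)Q^2,\qquad W=\frac\theta{2\pi}QBQ+(\im\zeta)Q^2 .
\]
That lemma gives $\|Q\cS_j^*\chi\cS_kQ\|\le C_{jk}\kappa^{-\epsilon}$. Hence
$0\le W\le C$, and clearly $\|Y\|\le1$. Use the same bound for the terms of
$\mathcal E$ with $2\le j+k<92$. The remaining terms contribute at most
$C\theta^{92}\kappa^{-1}\le C\theta^2$. So
$\|\mathcal E\|\le C\theta^2\kappa^{-\epsilon}\le Cc_0\theta$. These constants do
not depend on $c_0$.

We claim that $Y^2+\theta^{-1}W\ge c>0$. By lemma~\ref{positive}, and since
$\theta\le1$ and $(\im\zeta)Q^2\le1$, the left side dominates the following
function of $T$:
\[
t\mapsto\frac{|t-\zeta|^2}{(t+\kappa)^2}+\frac{c'\,w(t)}{t+\kappa},
\qquad0\le t\le1 .
\]
If $|t-\zeta|\ge(t+\kappa)/10$, the first term is at least $1/100$. Otherwise
$t\ge\frac9{20}(t+\kappa)$ and $t\le\frac7{10}$, so the second term is bounded
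below. This proves the claim.

For a unit vector $g$, put $\tau=\|(Y\mp iW)g\|\le C$. Taking imaginary parts
gives $\la Wg,g\ra\le\tau$. Hence $\|Wg\|^2\le C\tau$ and $\|Yg\|^2\le C\tau$. The
claim now yields $\tau\ge c\theta$. As this holds for both signs, $Y-iW$ has an
inverse of norm at most $C/\theta$. Fix $c_0$ so small that $\mathcal E$ is
absorbed by a Neumann series. Then $(T(\theta)-\zeta)^{-1}=QM_\theta Q$ with
$\|M_\theta\|\le C/\theta$.

Suppose that $e^{2|X|}g_1$ and $e^{2|X|}g_2$ are in $L^2$. The function
\[
\theta\mapsto\la(T(\theta)-\zeta)^{-1}e^{\theta X}g_1,e^{-\bar\theta X}g_2\ra
\]
is holomorphic near the segment $[0,\theta_0]$. It equals $\la Rg_1,g_2\ra$ for
small imaginary $\theta$, hence on the whole segment. Thus
\begin{equation}\label{weighted}
|\la Rg_1,g_2\ra|\le C\theta^{-1}\|Qe^{\theta X}g_1\|\,\|Qe^{-\theta X}g_2\|,
\qquad0<\theta\le\theta_0 .
\end{equation}
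Expanding $e^{\pm\theta X}X^j\phi$ in powers of $\theta$, using
lemma~\ref{relative} for the first $92$ terms and $\|Q\|\le\kappa^{-1/2}$ for the
rest, we get $\|Qe^{\pm\theta X}e_x^j\|\le C\kappa^{-\epsilon}e^{\pm\theta x}$.
Also $\|Qe^{\pm\theta X}\phi g\|\le C\kappa^{-1/2}\|g\|$. Finally,
\[
\inf_{0<\theta\le\theta_0}\theta^{-1}e^{\theta t}\le C\theta_0^{-13}\omega(t),
\]
as one sees by taking $\theta=\theta_0/\la t\ra$ for $t\ge0$ and
$\theta=\theta_0$ for $t<0$. Since $15\epsilon=1/6$, the three estimates follow
from (\ref{weighted}) with the pairs $(e^j_x,e^k_{x'})$, $(e^j_x,\phi g)$ and
$(\phi g,e^j_x)$. $\Box$

\medskip
\noindent{\sc Proof of Proposition~\ref{taylor}:} For any Lipschitz $h$ define
\[
G_h(\zeta,x)=\la R\phi^2Re_x,e_x\ra,\qquad
k_h(x)=\frac1{2\pi i}\oint f(\zeta)G_h(\zeta,x)\,d\zeta ,
\]
where the contour surrounds $[0,1]$. Let $\delta$ be Lipschitz with compact
support, and consider the graphs of $h+s\delta$ for $0\le s\le1$. The operator $T$
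then has the derivative $\int\delta(x)\Pi_{(x,h(x)+s\delta(x))}\,dx$ with respect
to $s$, in trace norm. Proposition~\ref{basic} and Cauchy's formula give
\begin{equation}\label{firstvar}
\frac d{ds}\Lambda(h+s\delta)=\int k_{h+s\delta}\,\delta\,dx .
\end{equation}
Moreover $\partial_se_x=2\pi i\,\delta(x)e^1_x$, so
\begin{align*}
\partial_sG_{h+s\delta}(\zeta,x)={}&2\pi i\,\delta(x)
\big(\la R\phi^2Re^1_x,e_x\ra-\la R\phi^2Re_x,e^1_x\ra\big)\\
&-\int\delta(x')\,\la R\phi^2Re_x,e_{x'}\ra\la Re_{x'},e_x\ra\,dx'\\
&-\int\delta(x')\,\la Re_x,e_{x'}\ra\la R\phi^2Re_{x'},e_x\ra\,dx' .
\end{align*}

Let $\zeta$ be as in lemma~\ref{resolvent}. That lemma gives
\[
|\la R\phi^2Re^j_x,e^k_{x'}\ra|=|\la\phi Re^j_x,\phi R^*e^k_{x'}\ra|
\le C\kappa^{-4/3}\omega(x)\omega(-x').
\]
We have $\omega(x)\omega(-x)=\la x\ra^{-11}$. The numbers $x$, $-x'$ and $x'-x$
have sum zero, so one of them is at most $-(|x|+|x'|)/4$. Hence
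\[
\omega(x)\,\omega(-x')\,\omega(x'-x)\le C(1+|x|+|x'|)^{-10},
\]
and the same holds with $x$ and $x'$ exchanged. It follows that
\begin{equation}\label{Gbounds}
|G_h|\le C\kappa^{-3/2}\la x\ra^{-6},\qquad
|\partial_sG_{h+s\delta}|\le C\kappa^{-3/2}[\delta]\la x\ra^{-6}.
\end{equation}

Now $G_h(\bar\zeta,x)=\overline{G_h(\zeta,x)}$. Also, the reflection
$t\mapsto-t$ carries $\phi_z$ to $\phi_{-z}$ and $\cC_{\Sigma_h}$ to
$1-\cC_{\Sigma_{\tilde h}}$, where $\tilde h(x)=-h(-x)$. So
$G_h(\zeta,x)=G_{\tilde h}(1-\zeta,-x)$. Therefore (\ref{Gbounds}) holds for all
nonreal $\zeta$ near $[0,1]$, with $\kappa=\min(|\zeta|,|1-\zeta|)$.

Take as contour the rectangle with corners $-\eta\pm i\eta$ and
$1+\eta\pm i\eta$, and let $\eta\to0$. Since $f(0)=f(1)=0$, the integral
$\oint|f|\kappa^{-3/2}|d\zeta|$ tends to $2\int_0^1|f|\kappa^{-3/2}$. This is
bounded by an absolute constant, by (\ref{hardy}). Using (\ref{firstvar}) we
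conclude that
\begin{gather*}
|k_h(x)|\le C\la x\ra^{-6},\qquad
|k_{h+\delta}(x)-k_h(x)|\le C[\delta]\la x\ra^{-6},\\
\Big|\Lambda(h+\delta)-\Lambda(h)-\int k_h\,\delta\,dx\Big|\le C[\delta]^2 ,
\end{gather*}
where $C$ depends only on the Lipschitz constants of $h$ and $\delta$.

These inequalities extend to every Lipschitz $\delta$ with $\delta(0)=0$. Indeed,
multiply $\delta$ by a standard cutoff at scale $N$. This does not increase
$[\delta]$, and it increases the Lipschitz constant by at most a fixed factor. As
$N\to\infty$ the concentration operators converge strongly. So the kernels $k$
converge pointwise, and the values of $\Lambda$ converge by (\ref{decay}) and
dominated convergence.

Now let $k_p$ be the kernel of the linear function $px$. By
proposition~\ref{half}, $\Lambda(px)=\gamma\sqrt{1+p^2}$. The perturbations
$(p'-p)x$ and $h(x)-px$ give the assertions. $\Box$

\section{Order of the Remainder}

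Let $\Omega\subset\R^2$ be a bounded Lipschitz domain. By this we mean a nonempty
bounded open set which near each boundary point is, after a rotation, the region
below a Lipschitz graph. It need not be connected. Define
\begin{gather*}
E_r(\lambda)=n(\lambda,\Omega_r)-r^2|\Omega|-r\Per(\Omega)\,q(\lambda),\\
\Delta_r=\sup_{k\ge1}\Big|\lambda_k(\Omega_r)-\frac12\,{\rm erfc}
\Big(\sqrt{2\pi}\,\frac{k-r^2|\Omega|}{r\Per(\Omega)}\Big)\Big| ,
\end{gather*}
and recall the definition (\ref{Dr}) of $D_r$.

\begin{theorem}\label{main}
Let the window be Gaussian and let $\Omega$ be a bounded Lipschitz domain. There
are $c,C>0$, depending only on $\Omega$, such that for all large $r$
\begin{gather}
c(1+D_r)\le\sup_{0<\lambda<1}w(\lambda)^{3/4}|E_r(\lambda)|\le C(1+D_r),
\label{countbound}\\
c(1+D_r)\le1+r\Delta_r\le C(1+D_r).\label{eigbound}
\end{gather}
In particular, $\Delta_r=O(1/r)$ if and only if $D_r=O(1)$.
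\end{theorem}

For the upper bounds we test $E_r$ against polynomials of degree up to a multiple
of $r$, and then use the monotonicity of $n(\lambda,\Omega_r)$ as in the
Berry--Esseen smoothing argument. The lower bounds come from
$\tr w(\cC_{\Omega_r})$, which Camper and Guan \cite{CG} also used to bound
$\Delta_r$ from below.

Write $T=\cC_{\Omega_r}$. Since $\tr T=r^2|\Omega|$ and $\int_0^1q=0$, we have
$\int_0^1E_r=0$. For a polynomial $f$ with $f(0)=f(1)=0$, integration by parts
gives
\begin{equation}\label{parts}
\int_0^1f'E_r\,d\lambda=\tr f(T)-r\Per(\Omega)\int_\R f(F(s))\,ds .
\end{equation}

Fix a large $L\ge1$, and cover $\partial\Omega$ by finitely many rectangles $V$ of
the following kind. In suitable rotated and translated coordinates,
$V=\{|x|<a,\ |y|<2La\}$ and $\Omega\cap3V=\Sigma_{h_1}\cap3V$. Here $h_1$ is
$L$-Lipschitz, $h_1(0)=0$, and $h_1'=0$ for $|x|>3a$. Put $h(x)=rh_1(x/r)$. Along
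the graph, $|\nu(z)-\nu(z')|$ is comparable to $|h'(x)-h'(x')|$. Hence
\begin{equation}\label{Dcharts}
D_r\le C\sum_V\iint_{|x|<ar,\ |x-x'|\le1}|h'(x)-h'(x')|^2\,dx\,dx' .
\end{equation}
By continuity of translation in $L^2$, this shows that $D_r=o(r)$.

Conversely, let $\xi(t)=\|h'(\cdot+t)-h'\|_{L^2}$ and $t_0=(1+L^2)^{-1/2}$. Then
$\int_{-t_0}^{t_0}\xi^2\le C(1+D_r)$, where the $1$ accounts for the points near
$\pm3ar$. The function $\xi$ is even and subadditive. Averaging
$\xi(t)\le\xi(s)+\xi(t-s)$ over $0<s<t_0$ bounds it on $[0,t_0]$, and then
subadditivity gives
\begin{equation}\label{modulus}
\xi(t)^2\le C\la t\ra^2(1+D_r)\qquad(t\in\R).
\end{equation}

\begin{lemma}\label{poly}
There is $c_1>0$ such that, for large $r$ and every polynomial $g$ of degree at
most $c_1r$,
\[
\Big|\int_0^1gE_r\,d\lambda\Big|\le C(1+D_r)\int_0^1|g|\,w^{-1/2}\,d\lambda .
\]
\end{lemma}
\pf Put $f(t)=\int_0^tg-t\int_0^1g$. Then $\int gE_r=\int f'E_r$ and
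$\int|f'|w^{-1/2}\le C\int|g|w^{-1/2}$. By (\ref{parts}) it suffices to show that
\[
\tr f(T)=\gamma\,r\Per(\Omega)+O(1+D_r)
\]
uniformly over admissible $f$ of degree at most $c_1r+1$.

Choose $\vartheta_V\in C_c^\infty(V)$ whose sum is $1$ near $\partial\Omega$. By
proposition~\ref{basic} and (\ref{decay}),
\[
\tr f(T)=\sum_V\int\vartheta_V(z/r)\,u_{\Omega_r}(z)\,dz+O(1).
\]

We first replace $\Omega_r$ by $\Sigma_h$ in the term belonging to $V$. For
$z\in rV$ the two sets agree within distance $2ar$ of $z$. So the integrands in
(\ref{chain}) differ only where $\sum|v_j-v_{j-1}|\ge2ar$. Since
$\int e^{|v|-\pi|v|^2/2}\,dv<\infty$, the $l$-th moments differ by at most
$C^le^{-2ar}$. A polynomial of degree $N$ that is bounded by $1$ on $[0,1]$ has
coefficients at most $C^N$, by Bernstein's growth lemma and Cauchy's estimates.
Hence $|u_{\Omega_r}-u_{\Sigma_h}|\le e^{-ar}$ on $rV$ if $c_1$ is small and $r$
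is large. The replacement costs $O(1)$.

Next we replace $\vartheta_V(z/r)$ by $\eta(x)=\vartheta_V(x/r,h(x)/r)$. Both
vanish for $|x|\ge ar$, and they differ by at most $C|y-h(x)|/r$. By
(\ref{decay}) this also costs $O(1)$. The term has now become
\[
\int\eta(x)\,\Lambda\big(h(x+\cdot)-h(x)\big)\,dx,
\qquad\mbox{with }\|\eta\|_\infty+\|\eta'\|_{L^1}\le C .
\]
For almost every $x$, apply proposition~\ref{taylor} with $p=h'(x)$ and
\[
\delta_x(t)=\int_0^t\big(h'(x+s)-h'(x)\big)\,ds .
\]
The main terms $\gamma\int\eta\sqrt{1+h'^2}\,dx$ add up over $V$ to
$\gamma\,r\Per(\Omega)$. By the Cauchy--Schwarz inequality,
\[
[\delta_x]^2\le N(x):=\int\la s\ra^{-5}|h'(x+s)-h'(x)|^2\,ds ,
\]
and $\int N(x)\,dx\le C(1+D_r)$ by (\ref{modulus}). This controls the quadratic
terms.

For the linear terms we use a cancellation. Let $K(p,s)=\int_s^\infty k_p$ for
$s>0$ and $K(p,s)=-\int_{-\infty}^sk_p$ for $s<0$. Put
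$\Gamma(p,s)=\int_0^pK(p',s)\,dp'$. Both $|\Gamma|$ and the Lipschitz constant of
$K$ in $p$ are at most $C\la s\ra^{-5}$. Therefore
\begin{align*}
\int k_{h'(x)}\,\delta_x\,dt&=\int K(h'(x),s)\big(h'(x+s)-h'(x)\big)\,ds\\
&=\int\big(\Gamma(h'(x+s),s)-\Gamma(h'(x),s)\big)\,ds+O(N(x)).
\end{align*}
After multiplication by $\eta(x)$ and integration in $x$, the last integral becomes
\[
\iint\big(\eta(x-s)-\eta(x)\big)\,\Gamma(h'(x),s)\,dx\,ds .
\]
Its modulus is at most $C\|\eta'\|_{L^1}\int|s|\la s\ra^{-5}\,ds\le C$. $\Box$

\begin{lemma}\label{lower}
For large $r$, $\int_0^1|E_r|\,d\lambda\ge cD_r$.
\end{lemma}
\pf Let $\chi=\chi_{\Omega_r}$. For $v\in\R^2$ define a measure $\tau_v$ by
\[
\int g\,d\tau_v=\int_0^1\!\int_{\partial\Omega_r}g(z-tv)\,|v\cdot\nu|\,d\cH\,dt
-\int g(z)\,|\chi(z+v)-\chi(z)|\,dz .
\]
It is positive by (\ref{green}). The last display in the proof of
lemma~\ref{moments}, with $l=1$, shows that
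$\int w(F(s))\,ds=\frac12\int e^{-\pi|v|^2}|v\cdot\nu|\,dv$. So (\ref{defect})
and (\ref{parts}) give
\[
-\int_0^1(1-2\lambda)E_r(\lambda)\,d\lambda
=\frac12\int e^{-\pi|v|^2}\tau_v(\R^2)\,dv .
\]
In the coordinates of a rectangle $V$, keep only the vectors $v=(\ell,p\ell)$
with $2\le\ell\le3$ and $|p|\le L$. For large $r$,
\[
\tau_v(\R^2)\ge\tau_v(2rV)=\int_{|x|<2ar}
\Big(\int_x^{x+\ell}|h'-p|-\Big|\int_x^{x+\ell}(h'-p)\Big|\Big)\,dx .
\]
We have $\int_{-L}^L|b-p|\,dp=L^2+b^2$ for $|b|\le L$. So the integral of the
right side over $p$ is exactly
\[
\int_{|x|<2ar}\frac1{2\ell}\iint_{[x,x+\ell]^2}|h'(s)-h'(s')|^2\,ds\,ds'\,dx .
\]
A pair with $|s|<ar$ and $|s-s'|\le1$ occurs here for a set of $x$ of measure at
least $1$. Integrate in $\ell$, sum over $V$, and use (\ref{Dcharts}). $\Box$

\medskip
\noindent{\sc Proof of Theorem~\ref{main}:} We start with a crude estimate, of
the kind used in \cite{MR}. For $0\le t\le1$,
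\[
|\chi_{[\lambda,1]}(t)-t|\le\min\big(1,w(t)/w(\lambda)\big)
\le\big(w(t)/w(\lambda)\big)^{1/12}.
\]
By Jensen's inequality and (\ref{decay}),
$\tr w(T)^{1/12}\le\int\la w(T)\phi_z,\phi_z\ra^{1/12}\,dz\le Cr$. Together with
(\ref{qbounds}) this gives
\begin{equation}\label{crude}
|E_r|\le Cr\,w^{-1/12}.
\end{equation}

Substitute $\lambda(\alpha)=(1-\cos\alpha)/2$, so that
$w=\frac14\sin^2\alpha$. Put
\[
\Psi(\alpha)=E_r(\lambda(\alpha))\,|\sin\alpha|,\qquad
M=\sup_{0<\alpha<\pi}|\Psi(\alpha)|\,(\sin\alpha)^{1/2}.
\]
Then $M$ is a fixed multiple of the supremum in (\ref{countbound}), and it is
finite by (\ref{crude}). Let $K_N$ be the Fej\'er kernel of degree
$N=\lfloor c_1r\rfloor$, normalized to have integral $1$ over a period. It
satisfies $0\le K_N(\beta)\le C/(N\beta^2)$ for $|\beta|\le\pi$. The function
$\Psi$ is even, and $K_N(\alpha_0-\beta)+K_N(\alpha_0+\beta)$ is a polynomial in
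$\lambda(\beta)$ of degree at most $N$. Since $w^{-1/2}d\lambda=d\beta$,
lemma~\ref{poly} gives
\begin{equation}\label{fejer}
|K_N*\Psi(\alpha_0)|\le C(1+D_r)\qquad\mbox{for all }\alpha_0 .
\end{equation}

Fix $\alpha\in(0,\pi)$ and let $\sigma=\sin\alpha$. If $\sigma\le r^{-3/4}$, then
(\ref{crude}) gives $\sigma^{1/2}|\Psi(\alpha)|\le Cr\sigma^{4/3}\le C$. So
suppose that $\sigma>r^{-3/4}$. Let $A$ be a large number, and take $r$ large in
terms of $A$. The constants below do not depend on $A$. Let
$I=[\alpha-2A/N,\alpha]$, with midpoint $\alpha_0$. On $I$ we have
$\sin\beta\ge\sigma/2$. The counting function is nonincreasing, and
$|\frac d{d\beta}q(\lambda(\beta))|\le C/\sin\beta$ by (\ref{qbounds}). Hence
\[
E_r(\lambda(\beta))\ge(\Psi(\alpha)-C_2A)/\sigma\qquad(\beta\in I).
\]
If $\Psi(\alpha)>C_2A$, it follows that $\Psi\ge\frac12(\Psi(\alpha)-C_2A)$ on $I$.

The mass of $K_N(\alpha_0-\cdot)$ outside $I$ is at most $C/A\le\frac12$. So the
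points outside $I$ with $|\sin\beta|\ge\sigma/4$ contribute at most
$CM\sigma^{-1/2}/A$ to the modulus of the convolution. The points with
$|\sin\beta|<\sigma/4$ are at distance at least $\sigma/4$ from $\alpha_0$. They
contribute at most $CM\sigma^{1/2}/(N\sigma^2)\le CM\sigma^{-1/2}/A$. From
(\ref{fejer}) we conclude that, in all cases,
\[
\sigma^{1/2}\Psi(\alpha)\le C(A+D_r)+CM/A .
\]
The interval $[\alpha,\alpha+2A/N]$ gives the same bound for $-\Psi(\alpha)$.
Thus $M\le C(A+D_r)+CM/A$. A large fixed $A$ proves the upper bound in
(\ref{countbound}).

Since $w^{-3/4}$ is integrable, lemma~\ref{lower} gives $M\ge cD_r$. Also
$M\ge c$, because $n(\lambda,\Omega_r)$ is an integer, while for large $r$ the
number $r^2|\Omega|+r\Per(\Omega)q(\lambda)$ is half an odd integer for some
$\lambda\in[\frac14,\frac34]$. This completes (\ref{countbound}).

We turn to (\ref{eigbound}). Let $t_k=F((k-r^2|\Omega|)/(r\Per(\Omega)))$, and
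let $\lambda=(t_k+\lambda_k)/2$. If $\lambda_k>t_k$ then
$n(\lambda,\Omega_r)\ge k$, and if $\lambda_k<t_k$ then $n(\lambda,\Omega_r)<k$.
In either case
\[
|E_r(\lambda)|\ge r\Per(\Omega)\,|q(t_k)-q(\lambda)| .
\]
By concavity, $w\le2w(\lambda)$ between $t_k$ and $\lambda$. So by
(\ref{qbounds}) the right side is at least
$cr|\lambda_k-t_k|\,w(\lambda)^{-3/4}$. Hence $r\Delta_r\le CM\le C(1+D_r)$. In
particular $\Delta_r\to0$.

Finally, for $0<\eta<\frac12$, lemma~\ref{lower} and (\ref{countbound}) give
\[
cD_r\le C\eta^{1/4}(1+D_r)+\sup_{[\eta,1-\eta]}|E_r| .
\]
Fix $\eta$ with $C\eta^{1/4}\le c/2$. For $\lambda\in[\eta,1-\eta]$ and large
$r$, the number $n(\lambda,\Omega_r)$ lies between the two numbers
${\rm card}\{k:t_k\ge\lambda\pm\Delta_r\}$. These are the integer parts of
$r^2|\Omega|+r\Per(\Omega)\,q(\lambda\pm\Delta_r)$. So
$|E_r(\lambda)|\le1+Cr\Delta_r$, and therefore $D_r\le C(1+r\Delta_r)$. $\Box$

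\medskip
Here are some consequences of the three theorems.
\begin{itemize}
\item Suppose that in each rectangle the slope $h_1'$ has bounded variation, or is
piecewise H\"older continuous of order $\frac12$. Then $D_r=O(1)$ by
(\ref{Dcharts}). This covers all bounded convex domains and all piecewise $C^2$
Lipschitz domains, including polygons. For these domains and the Gaussian window,
$\Delta_r=O(1/r)$ and, for each $\lambda\in(0,1)$,
\[
n(\lambda,\Omega_r)=r^2|\Omega|
+r\Per(\Omega)\,\frac{{\rm erfc}^{-1}(2\lambda)}{\sqrt{2\pi}}+O(1).
\]
Since the left side is an integer, the remainder cannot be $o(1)$.

\item Let $\partial\Omega$ be a $C^1$ Jordan curve made of a smooth arc and a
graph over $[0,2\pi]$ with slope $\sum_{j\ge1}a_j\cos(2^jx)$, where
$\sum|a_j|<\infty$. By Parseval's identity, $1+D_r$ is comparable to
\[
1+r\sum_ja_j^2\min(1,4^j/r^2).
\]
The choice $a_j=2^{-js}$, $0<s<\frac12$, gives a $C^{1,s}$ domain for which
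$\Delta_r$ has exact order $r^{-2s}$. So the H\"older exponent $\frac12$ above is
sharp. Sparse sequences give $C^1$ domains for which $\Delta_r$ tends to zero as
slowly as desired.

\item Let $\phi=\chi_{[-1/2,1/2]}$, and let $\Omega\subset\R^2$ have finite
perimeter and finite positive measure. For $\nu\ne(\pm1,0)$ the function $U\phi$
is real analytic, and for $\nu=(\pm1,0)$ the measure $m_\nu$ is uniform on an
interval. So $q_\nu^-=q_\nu^+$, and (\ref{law}) holds at every level. On the other
hand $\int|v|\,|\cS\phi(v)|^2\,dv=\infty$, so
$r^{-1}\sum\lambda_k(1-\lambda_k)\to\infty$ by (\ref{defect}) and Fatou's lemma.
The plunge region has order $r$, although a comparison of the first two moments
cannot show it.
\end{itemize}

We close by comparing these results with the literature. Feichtinger and Nowak
\cite{FN} extended the one-term law of \cite{RT} to general symbols. De Mari,
Feichtinger and Nowak \cite{DFN} bounded $n(\delta,1-\delta,\Omega_r)$ above and
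below by multiples of $r^{2d-1}$ for small $\delta$, under conditions on the
window and the domain. Abreu, Gr\"ochenig and Romero \cite{AGR} proved the upper
bound for sets of finite perimeter when $\int|v|\,|\cS\phi(v)|^2\,dv<\infty$.
Upper bounds that are explicit in the level are given in \cite{MR,MRSV}.
Theorem~\ref{converse} needs no condition on the window and no regularity of the
set, and it applies to every interval $[\lambda,\mu]$.

The coefficient in (\ref{law}) is Oldfield's \cite{Oldfield}. Related two-term
laws for smooth regions were proved by Charles and Estienne \cite{CE} on K\"ahler
manifolds and by Leschke, Sobolev and Spitzer \cite{LSS} for Landau levels. It is
remarked in \cite{CG} that the Gaussian case of Oldfield's formula holds in
greater generality. We have not been able to consult the work cited there, and it
may overlap with theorem~\ref{twoterm}.

In the plane, Oldfield's remainder is $O(1)$ for traces of smooth functions of the
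operator, but $o(r)$ for the counting function. Halvdansson \cite{Halv} used the
explicit eigenvalues of Daubechies \cite{Daub} to prove $\Delta_r=O(1/r)$ for
rotationally invariant sets with finitely many components, and he conjectured the
same rate in general. Camper and Guan \cite{CG} disproved the general conjecture
with unions of infinitely many discs. For $C^2$ domains they showed that
$\Delta_r\to0$, without a rate. Theorem~\ref{main} decides the conjecture for
every bounded Lipschitz domain. Its proof uses the Gaussian window and the
assumption $d=1$, and we do not know the order of the remainder in (\ref{law}) in
general.

\end{document}
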